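# $CPT$ and unitarity constraints for thermal $CP$ asymmetries at all orders and their completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive $CPT$ and unitarity constraints for the $CP$ asymmetries of thermal reaction rates at every order of perturbation theory. They hold for any Hermitian, $CPT$-invariant interaction, separately for each vacuum diagram and each initial state, with arbitrary occupation numbers and spectral functions. Thermal masses are included to all orders, and every mass derivative obeys its own constraint. We then determine which constraints survive the sum over spectator particles that defines the rates in the Boltzmann equation. In equilibrium, only relations whose coefficients are additive over particles remain. The familiar relation for a fixed initial state is not among them. Top Yukawa corrections to leptogenesis serve as an example.

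## 1. Introduction

In the classical Boltzmann equation, $CPT$ symmetry and unitarity make the $CP$ asymmetries of all reactions with a common initial state add up to zero [1, 2]. At zero temperature this cancellation is understood diagrammatically, both at leading order [3] and at higher orders, where disconnected amplitudes are needed [4, 5]. With quantum statistics, it is usually stated with final-state factors [6, 7] and verified for leading-order asymmetries [7–9]. Thermal field theory provides higher-order collision terms [10, 11], which vanish in equilibrium by the Kubo–Martin–Schwinger condition. That condition alone does not identify which rate asymmetries cancel each other.

The most advanced constraints known to us are those of Blažek, Maták and Zaujec [12, 13]. They concern a neutrino–quark initial state in the seesaw model at order $Y^4Y_t^2$, with quantum statistics and one power of the squared Higgs thermal mass. Here we remove the restrictions on the model, the order and the initial state in Eq. (8), and on the thermal masses in Eq. (14). We then prove a converse, Eq. (18), which classifies the linear constraints on equilibrium rates.

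## 2. $CP$ violation in a medium

Let $p$ label the species, spin, momentum and frequency $\omega>0$ of a mode, with $\eta=+1$ for bosons and $\eta=-1$ for fermions. Following Ref. [9], we describe a homogeneous medium by

$$
\rho\propto\prod_p \mathring f_p^{\,\hat n_p},\qquad f_p=\frac{\mathring f_p}{1-\eta\mathring f_p}.\tag{1}
$$

Equilibrium is not assumed. The interaction is normal ordered, translation invariant, Hermitian, $CPT$ invariant and even in fermion fields.

A reaction is specified by the net changes $\nu=(\nu_p)$ of the occupation numbers. We define its rate by the method of counting statistics [14, 15]. With $x^\nu=\prod_p x_p^{\nu_p}$ and four-volume $V_4$,

$$
\ln\mathrm{Tr}\big[\rho\,S^\dagger x^{\hat n}S\,x^{-\hat n}\big]=V_4\sum_{\nu\neq0}\gamma_\nu\,(x^\nu-1).\tag{2}
$$

Differentiating at $x=1$ gives the collision term $\sum_\nu\nu_p\gamma_\nu$. The logarithm removes independent repetitions of reactions, which the Boltzmann equation generates itself. The asymmetry $\Delta\gamma_\nu$ is $\gamma_\nu$ minus the rate of the conjugate reaction in the conjugate medium. In an isotropic, $CP$-symmetric medium, this is the usual $CP$ asymmetry.

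By Wick's theorem, the left-hand side of Eq. (2) is a sum of connected vacuum diagrams. Fix one of them, with a set $V$ of $n$ vertices. Each line $e$ runs from the vertex emitting a particle of frequency $\omega_e$ to the vertex absorbing it. A Feynman propagator is the sum of a particle line and an oppositely oriented antiparticle line.

A *cut* is the subset $U\subseteq V$ of vertices that come from $S$. Given the vertex times $t_j$, the operators act in a definite order: first $U$ by increasing time, then $V\setminus U$ by decreasing time. We call a line *backward* if it is absorbed before it is emitted in this order, and *forward* otherwise. A line with both ends at one vertex is backward.

On the cylinder of Ref. [9], each passage of a line through the initial state gives a factor $\eta\mathring f_e$. A forward line may pass any number of times, while a backward line must pass at least once. Their respective weights are

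$$
v_e=\sum_{w\ge0}(\eta\mathring f_e)^w=1+\eta f_e,\qquad u_e=\sum_{w\ge1}(\eta\mathring f_e)^w=\eta f_e.\tag{3}
$$

These are the two Wick contractions in the state (1), so they remain correct when the series do not converge.

We now sort the time integration by the set $I$ of backward lines. The contribution of a given $U$ and $I$ is $A\,w_I\,k^I_U$, where

$$
w_I=\prod_{e\in I}u_e\prod_{e\notin I}v_e,\qquad
k_U^I=(-\mathrm i)^{|U|}\,\mathrm i^{\,n-|U|}\int d^{n-1}t\;e^{\mathrm i\sum_j\Omega_jt_j}\,\theta_U^I(t).\tag{4}
$$

Here $\Omega_j$ is the frequency emitted minus the frequency absorbed at vertex $j$, and one time is set to zero. The function $\theta^I_U$ equals one if the backward lines are exactly those in $I$, and zero otherwise. The factor $A$ collects the couplings, wave functions, spectral functions, symmetry factor and fermionic sign. It depends on neither $U$ nor $I$, because exchanging two vertices only exchanges $v_e$ and $u_e$ on the lines joining them. Integration over line frequencies and loop momenta, with sums over discrete labels, is understood.

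For $U\neq\emptyset,V$, the lines entering $U$ are the absorbed particles, and the lines leaving $U$ are the produced ones. Only these lines carry factors of $x$, so they determine $\nu$. The set $I$ is the *initial state*. It consists of the absorbed particles and of uncut backward lines, which we call *spectators*. The *final state* $F$ consists of the produced particles and the same spectators. Since the diagram is connected, $I$ and $F$ determine $U$.

Hermiticity pairs each term with its complex conjugate, obtained by reversing all lines and exchanging $U$ with $V\setminus U$. Both describe the same reaction, so only real parts contribute. The antiunitary $CPT$ transformation shows that replacing every particle by its conjugate changes $A$ into $A^*$. The asymmetry is therefore

$$
\Delta\gamma_{FI}=\mathrm{Re}\big[(A-A^*)\,w_I\,k^I_U\big]=-2\,\mathrm{Im}A\;w_I\;\mathrm{Im}\,k_U^I.\tag{5}
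$$

We set $\Delta\gamma_{FI}=0$ for pairs $I,F$ that arise from no cut. Summing over spectators, and over all diagrams and cuts with net change $\nu$, gives $\Delta\gamma_\nu$.

To make every term finite, we cut off the momenta and take the occupation numbers and spectral functions smooth, the latter with compact support in $\omega>0$. Each line then decays rapidly in time, and the time integrals of a connected diagram converge absolutely. The identities below are exact for every such choice. They persist in any limit in which their terms converge, including the limit of narrow particles.

## 3. Unitarity and thermal masses at any order

The weight $w_I$ in Eq. (5) is common to all cuts with the same initial state. It remains to find the relations among the $k^I_U$.

First, we use the largest-time argument [16, 17]. Let $j$ be the vertex with the largest time, and let $j\notin U$. In the cut $U$, it is the first vertex of $S^\dagger$ to act. In the cut $U\cup\{j\}$, it is the last vertex of $S$. The two operator orders coincide, so they have the same backward lines, while the prefactors in Eq. (4) are opposite. Hence, for each $I$,

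$$
\sum_{U\subseteq V}k_U^I=0.\tag{6}
$$

Second, exchange $U$ with $V\setminus U$ and reverse all times. The order within each of the two sets is unchanged, so the spectators are the same. The absorbed and produced particles exchange roles. Thus $\theta^F_{V\setminus U}(-t)=\theta^I_U(t)$, and

$$
k^F_{V\setminus U}=\big(k^I_U\big)^*.\tag{7}
$$

For $U=V$ we have $F=I$, so $k^I_\emptyset+k^I_V$ is real. These two uncut terms drop out of the imaginary part of Eq. (6). Multiplying the rest by $-2\,\mathrm{Im}A\,w_I$, we obtain the all-order $CPT$ and unitarity constraints

$$
\boxed{\;\sum_F\Delta\gamma_{FI}=0\;}\tag{8}
$$

*They hold for every vacuum diagram and every initial state $I$, with independent and arbitrary occupation numbers and spectral functions on all lines.* A partial sum over windings only changes $w_I$, so it obeys Eq. (8) too. In particular, the classical $N_iQ$ constraint of Refs. [12, 13] is the coefficient of $\mathring f_{N_i}\mathring f_Q$ in the sum of these identities at order $Y^4Y_t^2$.

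The absence of an asymmetry in equilibrium now follows by the classical argument of Ref. [2]. Write $\mathring f_I=\prod_{e\in I}\mathring f_e$. An even number of fermion lines crosses each cut, so $w_F/w_I=\mathring f_F/\mathring f_I$. Equation (7) then gives

$$
\Delta\gamma_{IF}=-\frac{\mathring f_F}{\mathring f_I}\,\Delta\gamma_{FI}.\tag{9}
$$

The asymmetry source for the particle on line $e$ is $s_e=\sum_{I,F}(\mathbf 1_{e\in F}-\mathbf 1_{e\in I})\Delta\gamma_{FI}$. Its second term vanishes by Eq. (8). Equations (8) and (9) also imply $\sum_I(\mathring f_F/\mathring f_I)\Delta\gamma_{FI}=0$. Therefore

$$
s_e=\sum_{F\ni e}\sum_I\Big(1-\frac{\mathring f_F}{\mathring f_I}\Big)\Delta\gamma_{FI}.\tag{10}
$$

The function $\theta_U^I$ is unchanged by a common shift of the times in $U$. Integrating over this shift gives $2\pi\delta(E_F-E_I)$, where $E_I=\sum_{e\in I}\omega_e$. In equilibrium, $\mathring f_p=e^{-(\omega-\mu_p)/T}$ with chemical potentials conserved at every vertex, so each bracket in Eq. (10) vanishes. We may multiply by any smooth function $\varphi$ of the label of line $e$ and sum over lines. Diagram by diagram, the equilibrium rates then satisfy

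$$
\Delta\gamma_{-\nu}=-\Delta\gamma_\nu,\qquad \sum_\nu\Big(\sum_p\nu_p\,\varphi(p)\Big)\Delta\gamma_\nu=0.\tag{11}
$$

Equivalently, the asymmetries of all reactions that absorb a given particle, counted with multiplicity, add up to zero.

We turn to thermal masses. Forward scattering on spectators inserts a real constant $\Pi$ into a scalar line. With $r$ insertions there are $r+1$ propagators of equal momentum, whose separate cuts contain products of delta functions in the narrow limit. The case $r=1$ is the anomalous threshold treated in Refs. [12, 13, 18]. For general $r$, we use the matrix argument behind the mass-derivative formula of Ref. [19].

Combine the particle and antiparticle lines into one with frequency $k^0$ of either sign. Let $G$ be its retarded propagator and $\varrho=G+G^*$ its spectral function. Label the ends by 1 if they lie in $U$ and by 2 otherwise. The four propagators are

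$$
D_{11}=f\varrho+G,\quad D_{22}=(1+f)\varrho-G,\quad D_{21}=(1+f)\varrho,\quad D_{12}=f\varrho,
$$

with $f=f(k^0)$. Setting $\tau=\mathrm{diag}(1,-1)$, we have

$$
D\tau=G\,P-G^*(1-P),\qquad P=\begin{pmatrix}1+f&-f\\1+f&-f\end{pmatrix}=P^2.\tag{12}
$$

Each insertion gives $-\mathrm i\Pi\tau$. The sum of all cuts of the chain is thus

$$
D(-\mathrm i\Pi\tau D)^r\tau=G_rP-G_r^*(1-P),\qquad G_r=(-\mathrm i\Pi)^rG^{r+1}.\tag{13}
$$

The counting factors conjugate $D$ by a diagonal matrix, which commutes with $\tau$. Since $G_r$ is again retarded, the chain acts as a single line with the same occupation number and the spectral function $G_r+G_r^*$. Its positivity was never needed.

In the narrow limit, $G=\mathrm i/(k^2-m^2+\mathrm i0k^0)$, and $G_r=(\Pi^r/r!)\,\partial^r_{m^2}G$ is a well-defined distribution. Applying Eq. (8) to the diagram with $r_e$ insertions on each line $e$ gives

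$$
\prod_e\frac{\Pi_e^{r_e}}{r_e!}\Big(\frac{\partial}{\partial m_e^2}\Big)^{r_e}\sum_F\Delta\gamma_{FI}=0.\tag{14}
$$

Thus the cuts of any number of mass insertions combine into mass derivatives, and each derivative cancels separately. The mass-derivative constraint of Refs. [12, 13] is the first-order term. Thermal widths are included by using skeleton diagrams with dressed spectral functions, to which Eqs. (8) and (11) apply unchanged.

## 4. Completeness of the equilibrium constraints

Equation (8) treats spectators as part of the initial state, while the rates $\gamma_\nu$ are summed over them. We now ask whether these rates obey any linear constraints besides Eq. (11).

We first evaluate a general diagram with three vertices. Let $a$, $b$ and $c$ be the sets of lines joining vertex 3 to 1, 1 to 2, and 2 to 3. A set may be empty, and its lines may run either way. Define $v_a$ as the product of $v_e$ over the lines of $a$ running in the stated direction and of $u_e$ over the opposite ones. Define $u_a$ by exchanging $u$ and $v$, and let $E_a$ be the corresponding signed sum of frequencies. The same notation applies to $b$ and $c$.

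The cut $U=\{1\}$ describes the reaction $a\to b$, with oppositely running lines moved to the other side. Equation (4) gives

$$
\sum_Iw_Ik^I_{\{1\}}=2\pi\mathrm i\,\delta(E_b-E_a)\,u_av_b\int dt\,e^{\mathrm i(E_c-E_b)t}\big[\theta(t)v_c+\theta(-t)u_c\big].\tag{15}
$$

The real part of the integral is $\pi\delta(E_c-E_b)(u_c+v_c)$. With $\mathcal D=-4\pi^2\,\mathrm{Im}A\;\delta(E_a-E_b)\,\delta(E_b-E_c)$, Eqs. (5) and (9) yield

$$
\Delta\gamma_{a\to b}=\mathcal D\,u_av_b(u_c+v_c),\qquad \Delta\gamma_{b\to a}=-\mathcal D\,v_au_b(u_c+v_c),\tag{16}
$$

and their cyclic permutations.

Take equilibrium at $T>0$ with vanishing chemical potentials. The three sets have a common energy $E$ and the same fermion parity. Hence $u_a/v_a=u_b/v_b=u_c/v_c=z$, where $z=\pm e^{-E/T}$, and

$$
\Delta\gamma_{a\to b}=\Delta\gamma_{b\to c}=\Delta\gamma_{c\to a}=\mathcal D\,v_av_bv_c\,z(1+z).\tag{17}
$$

The reactions form an additive group. They are the finite integer combinations of labels with zero total four-momentum and even fermion number, the frequencies being independent of the momenta as in Section 2. Consider a relation $\sum_\nu\xi(\nu)\Delta\gamma_\nu=0$, with $\xi$ continuous in the four-momenta for each list of incoming and outgoing species. By the first of Eqs. (11), we may take $\xi(-\nu)=-\xi(\nu)$. We call the relation *universal* if it holds for every vacuum diagram and every $A$, so that it uses no further information about the interaction.

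Let $\nu_1+\nu_2+\nu_3=0$ be any three nonzero reactions. For each label $p$, the three integers $\nu_{j,p}$ add up to zero. We can therefore draw lines labelled $p$ from the vertices with $\nu_{j,p}>0$ to those with $\nu_{j,p}<0$, so that vertex $j$ performs exactly the reaction $\nu_j$. No vertex is isolated, so the diagram is connected.

Choose $\mathrm{Im}A$ concentrated around this configuration. By Eq. (17), universality requires

$$
\big[\xi(\nu_1)+\xi(\nu_2)+\xi(\nu_3)\big](1+z)=0.
$$

The factor $1+z$ vanishes only for fermionic sets with $E=0$. In that case no set is empty, so we can shift $E$ slightly by changing one frequency in each set. Continuity then shows that the bracket vanishes there too.

Thus $\xi$ is additive on the group of reactions. It extends linearly to their rational span and, by completing a basis, to all combinations of labels. We conclude that *every universal constraint has coefficients*

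$$
\boxed{\;\xi(\nu)=\sum_p\nu_p\,\varphi(p)\;}\tag{18}
$$

*for some one-particle function $\varphi$.* Conversely, every smooth $\varphi$ gives a universal constraint by Eq. (11). For momentum-integrated relations, where $\xi$ depends only on the net change of each species, the same extension gives a constant $\varphi$ for each species. Condition (18) is then necessary and sufficient.

The usual relation for a fixed initial state [6, 7], applied to the rates $\gamma_\nu$, is not of this form. Its coefficient is $+1$ for reactions that start from a given list $i$ of species, $-1$ for those that end in it, and zero if both or neither happen. Take a reaction $\alpha$ from $i$ to a different list. Take another reaction $\beta$ with different labels and more particles on both sides than $i$ has. Then $\xi(\alpha)=1$, while $\xi(\beta)=\xi(\alpha+\beta)=0$. The relation is therefore not universal for any $i$.

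It does hold for the familiar leading-order cuts, in which all lines run the same way around the triangle. There, Eq. (17) makes $a\to b$ cancel against $a\to c$. In general, it must be replaced by Eq. (8) or Eq. (11).

## 5. Quantum statistics in right-handed neutrino scattering

As an illustration, we take the seesaw model with neutrino Yukawa couplings $Y$ and top Yukawa coupling $Y_t$, and integrate out the heavier neutrinos. The leading asymmetry then comes from a three-vertex diagram with $a=N_i$, $b=lH$ and $c=\bar l\bar H$.

At order $Y^4Y_t^2$, insert a $Q$–$t$ loop into the Higgs line of $b$, and consider spacelike Higgs momenta. The two adjacent Higgs propagators cannot be cut. The chain acts as one line with weights proportional to $f_Q(1-f_t)$ and $f_t(1-f_Q)$, so $b$ now contains $l$, $t$ and an oppositely running $Q$. Equation (16) gives

$$
\Delta\gamma_{N_iQ\to lt}=\mathcal D\,f_{N_i}f_Q(1-f_l)(1-f_t)\big[(1-f_{\bar l})(1+f_{\bar H})-f_{\bar l}f_{\bar H}\big].\tag{19}
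$$

The first term in the bracket belongs to $I=\{N_i,Q\}$ and is the loop factor in the replacement rule of Ref. [12]. The second belongs to $I=\{N_i,Q,\bar l,\bar H\}$ and is of the same order in the couplings. Together they form the time-ordered factor of Ref. [20].

Of the four terms in the $N_iQ$ constraint of Ref. [12], only $N_iQ\to lt$ removes a quark from the medium. The other three are medium corrections to $N_i$ decays. At low density, Eq. (19) reduces to the nonzero vacuum asymmetry [21]. The fixed-initial-state relation for the rates $\gamma_\nu$ thus fails already in this example. In equilibrium, the contribution (19) is instead cancelled by $\bar l\bar HQ\to lt$, as Eq. (11) requires.

Finally, we add the four reactions that produce or absorb the lepton in $b$:

$$
\begin{aligned}
s_l&=\mathcal D\big[(u_av_b+v_au_b)(u_c+v_c)-(u_bv_c+v_bu_c)(u_a+v_a)\big]\\
&=\mathcal D\,(v_b-u_b)(u_av_c-v_au_c).
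\end{aligned}\tag{20}
$$

If only $N_i$ departs from equilibrium, by $\delta f_{N_i}$, the last factor equals $-\delta f_{N_i}(v_c-u_c)$. Hence

$$
s_l=\mathcal D\,\delta f_{N_i}\big[f_Q(1-f_l)(1-f_t)+(1-f_Q)f_lf_t\big]\,(1-f_{\bar l}+f_{\bar H}).\tag{21}
$$

The time-ordered factor of the individual rate has become the retarded factor in the source. As a check, the same steps for $b=lH$ give $\delta f_{N_i}(1-f_l+f_H)(1-f_{\bar l}+f_{\bar H})$, the known closed-time-path result [22, 23]. Both terms in the bracket of Eq. (19) are needed for this agreement.

## 6. Conclusions

The $CPT$ and unitarity constraints hold at finite temperature for every vacuum diagram and every initial state, provided that spectators are counted in that state. They allow arbitrary occupation numbers and spectral functions, and they hold separately for each power of each thermal mass insertion. This extends the $Y^4Y_t^2$ result of Refs. [12, 13] to all orders and to any Hermitian, $CPT$-invariant interaction.

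Once spectators are summed over, the universal equilibrium constraints reduce to the reversal of reactions and to the one-particle relations in Eq. (11). A particular model may obey further relations because of its symmetries or kinematics. Our results are perturbative and concern homogeneous media. They do not imply that individual rates stay finite when the widths or infrared regulators are removed.
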